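\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Min}{Min}

\title[Stochastic matrices and complexity of orbit equivalence]
{Stochastic matrices, Toeplitz subshifts and the complexity of orbit equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Melleray's theorem that orbit equivalence of Toeplitz
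subshifts has the Borel complexity of the universal orbit equivalence relation of
$S_\infty$, by means of an explicit sequence of stochastic matrices. The same
method gives a short proof that Toeplitz subshifts realize all divisible
dynamical simplices.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives simpler proofs of the two results of Melleray \cite{Mel18} on
invariant measures and orbit equivalence of Toeplitz subshifts. We begin by
recalling these results, together with the three theorems on which we rely.

A homeomorphism $\varphi$ of a Cantor space is \emph{minimal} when it has only
dense orbits. We write $K_\varphi$ for its set of invariant Borel probability
measures. Two homeomorphisms are \emph{orbit equivalent} when some homeomorphism
between the underlying spaces sends the orbits of the first onto the orbits of
the second. In the minimal case, invariant measures decide whether this happens.

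\begin{theorem*}[Giordano--Putnam--Skau {\cite[Theorem 2.2]{GPS95}}]
Minimal homeomorphisms $\varphi,\psi$ of Cantor spaces $X,Y$ are orbit equivalent
exactly when $h_*K_\varphi=K_\psi$ for some homeomorphism $h\colon X\to Y$.
\end{theorem*}

The sets $K_\varphi$ have the following comparison property.

\begin{theorem*}[Glasner--Weiss {\cite[Lemma 2.5]{GW95}}]
Let $\varphi$ be a minimal homeomorphism of a Cantor space, and let $U,V$ be
clopen sets with $\mu(U)<\mu(V)$ for all $\mu\in K_\varphi$. Then $V$ contains a
clopen set $W$ with $\mu(W)=\mu(U)$ for all $\mu\in K_\varphi$.
\end{theorem*}

A nonempty compact convex set of atomless, fully supported probability measures
with this property is called a \emph{dynamical simplex}. Extending work of Akin
\cite{Aki05} and Dahl \cite{Dah08}, Ibarluc\'ia and Melleray \cite{IM17,Mel19}
showed that every dynamical simplex has the form $K_\varphi$; we do not use this.
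A dynamical simplex is \emph{divisible} if every clopen set can be cut into any
prescribed number of clopen pieces to which each of its measures gives equal mass.
Here is the first result that we reprove.

\begin{theorem*}[Melleray \cite{Mel18}]
Every divisible dynamical simplex is equal to $K_\varphi$ for some homeomorphism
$\varphi$ conjugate to a Toeplitz subshift of $\{0,1\}^\Z$.
\end{theorem*}

The second result concerns Borel reducibility \cite{FS89}. For equivalence
relations $E,E'$ on standard Borel spaces, we write $E\preceq E'$ if there is a
Borel map $f$ such that $x\mathrel{E}y\Leftrightarrow f(x)\mathrel{E'}f(y)$. The
relations are \emph{Borel bireducible} if also $E'\preceq E$. Among the relations
induced by Borel actions of closed subgroups of the permutation group $S_\infty$
there is a greatest one for $\preceq$. It is induced by an action of $S_\infty$
itself and is denoted by $E_{S_\infty}$ (see \cite{BK96}).

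\begin{theorem*}[Camerlo--Gao {\cite[Theorem 3]{CG01}}]
Homeomorphism of closed subsets of $2^\N$ is Borel bireducible with $E_{S_\infty}$.
\end{theorem*}

We can now state the main theorem.

\begin{theorem*}[Melleray \cite{Mel18}]
Orbit equivalence of Toeplitz subshifts is Borel bireducible with $E_{S_\infty}$.
So are orbit equivalence of minimal homeomorphisms, isomorphism of dynamical
simplices, and isomorphism of divisible dynamical simplices.
\end{theorem*}

The proof in \cite{Mel18} has three stages. A closed set $F\subseteq 2^\N$ is
turned into a dynamical simplex through the Fra\"iss\'e construction of
\cite{Mel19}. That simplex is then realized by a Toeplitz subshift, through a
strengthening of the cutting and stacking procedure of \cite{IM17}. Finally, this
procedure has to be carried out in a Borel way.

We replace all three stages by a formula. Any sequence of positive rational
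stochastic matrices can be coded by a Toeplitz subshift whose invariant measures
are read off the matrices (Lemma~\ref{l:coding}). We apply this to the transition
matrices of the tree of $F$, made positive by mixing in a small multiple of a
fixed measure; see \eqref{eq:matrix}. A short computation identifies the invariant
measures of the resulting subshift with $\Prob(F)$, and the subshift visibly
depends continuously on $F$. The realization theorem is no longer needed for the
main theorem. We obtain it separately, from the same coding lemma and some linear
algebra.

Several ideas come from earlier work. The invariant attached to $F$, namely
$\Prob(F)$ together with the rational locally constant functions on $F$, is the one
chosen in \cite{Mel18}. The link between Toeplitz subshifts and matrices with
equal row sums is due to Gjerde and Johansen \cite{GJ00}, who used it to reprove
Downarowicz's realization of Choquet simplices \cite{Dow91}. It was developed by
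Sugisaki (see the remark closing Section 3 of \cite{Mel18}), Cortez and Petite
\cite{CP14}, and H{\o}ynes \cite{Hoy16}. Lemma~\ref{l:coding} is an elementary
version of this link, proved with a marker word. Lemma~\ref{l:iso} is a standard
back-and-forth argument, as in \cite{Kri80,Aki05}, and the first step of
Lemma~\ref{l:refinement} adapts the local criterion behind the
Effros--Handelman--Shen theorem \cite{EHS80}. We prove each of these lemmas in
full. For recent results on orbit equivalence within smaller classes of minimal
systems, see Gao, Li and Sun \cite{GLS26}.

The next section fixes notation and gives a criterion for two divisible dynamical
simplices to be isomorphic. Section~\ref{s:toeplitz} contains the coding lemma and
the realization theorem. Section~\ref{s:borel} collects routine measurability
facts, and Section~\ref{s:reduction} proves the main theorem. A reader interested
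only in the latter may skip Subsections~\ref{ss:refinement} and~\ref{ss:proof}.

\section{Background}

\subsection{Notations and conventions}
For a compact metrizable space $Z$, we let $\Prob(Z)$ be the compact space of Borel
probability measures on $Z$. If $Z$ is zero-dimensional, these correspond
bijectively to the finitely additive probability measures on the clopen sets.

The shift on $A^\Z$, for $A$ a finite alphabet, is given by $(Sy)(i)=y(i+1)$. A
sequence $y\in A^\Z$ is \emph{Toeplitz} if it is not periodic, and for each $i$
there is $p\ge1$ such that $y$ is constant on $i+p\Z$. A \emph{Toeplitz subshift}
is the orbit closure $Y$ of such a sequence. It is a Cantor space on which $S$ is
minimal, and we write $K_Y$ for its set of invariant probability measures.

A matrix is \emph{stochastic} if its entries are nonnegative and each of its rows
has sum $1$. Probability vectors are written as rows. Inequalities between
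functions, vectors or matrices are meant pointwise; in particular $f>0$ means that
every value of $f$ is strictly positive.

\subsection{Dynamical simplices}
Let $Z$ be zero-dimensional and $K\subseteq\Prob(Z)$. Each clopen set $U\subseteq Z$
defines a function $\wh U\colon K\to\R$ by $\wh U(\mu)=\mu(U)$. We denote by $D(K)$
the $\Q$-vector space spanned by these functions. It is countable, contains $1$,
and separates the points of $K$.

\begin{defn}
A \emph{dynamical simplex} on a Cantor space $X$ is a nonempty compact convex set
$K\subseteq\Prob(X)$, consisting of atomless measures of full support, such that
\begin{equation}\tag{GW}\label{eq:GW}
\text{if $U,V$ are clopen and $\wh U<\wh V$, then $\wh U=\wh W$ for some clopen
$W\subseteq V$.}
\end{equation}
It is \emph{divisible} if for every clopen $U$ and every $d\ge1$ there is a clopen
$W\subseteq U$ with $\wh W=\wh U/d$. Dynamical simplices $K$ on $X$ and $L$ on $Y$
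are \emph{isomorphic} if $h_*K=L$ for some homeomorphism $h\colon X\to Y$.
\end{defn}

If $\varphi$ is minimal, its invariant measures have full support, and they are
atomless because its orbits are infinite. So $K_\varphi$ is a dynamical simplex by
the theorem of Glasner and Weiss.

\begin{lemma}\label{l:split}
Let $K$ be a divisible dynamical simplex and $U$ a clopen set. If
$f_1,\dots,f_r\in D(K)$ satisfy $f_i>0$ and $\sum_i f_i<\wh U$, then there are
disjoint clopen sets $W_1,\dots,W_r\subseteq U$ with $\wh W_i=f_i$.
\end{lemma}

\begin{proof}
By induction it suffices to treat one function $f$. Write $f=N\sum_j c_j\wh A_j$,
where $N\ge1$ is an integer, the $A_j$ are disjoint clopen sets, and the $c_j$ are
rationals in $[-1,1]$. Any clopen set can be cut into $d$ pieces of equal measure:
remove a fraction $1/d$, then a fraction $1/(d-1)$ of the rest, and so on. Hence
$A_j$ contains a clopen set $C_j$ with $\wh C_j=|c_j|\wh A_j$. Grouping the $C_j$
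by the sign of $c_j$ gives clopen sets $C_+,C_-$ with $\wh C_+-\wh C_-=f/N>0$.
By \eqref{eq:GW} we can remove from $C_+$ a set of the same measure as $C_-$,
leaving a clopen set $C$ with $\wh C=f/N$. As $N\wh C<\wh U$, applying
\eqref{eq:GW} $N$ times gives $N$ disjoint clopen subsets of $U$, each of the same
measure as $C$. Take their union.
\end{proof}

\subsection{An isomorphism criterion}

\begin{lemma}\label{l:iso}
Let $K,L$ be divisible dynamical simplices on $X,Y$. If there is a bijection
$\theta\colon K\to L$ with $D(L)\circ\theta=D(K)$, then $K$ and $L$ are isomorphic.
\end{lemma}

\begin{proof}
Say that clopen sets $A\subseteq X$ and $B\subseteq Y$ \emph{match} if
$\wh A=\wh B\circ\theta$. For instance, $X$ matches $Y$. Suppose that $A$ matches
$B$, and cut $A$ into two nonempty clopen sets $A',A''$. By full support,
$0<\wh{A'}\circ\theta^{-1}<\wh B$. So Lemma~\ref{l:split} cuts $B$ into clopen sets
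$B',B''$ which match $A',A''$ and are therefore nonempty. The same holds with the
roles of $X$ and $Y$ exchanged.

Starting from the trivial partitions, we can thus build finer and finer matching
partitions of $X$ and $Y$, taking in the countably many clopen subsets of $X$ and
of $Y$ alternately. This yields an isomorphism between the two clopen algebras
which sends each set to a matching one. By Stone duality it is induced by a
homeomorphism $h\colon X\to Y$, and $h_*\mu=\theta(\mu)$ for all $\mu\in K$.
\end{proof}

\section{Toeplitz subshifts realizing divisible dynamical simplices}\label{s:toeplitz}

This section establishes the realization theorem.

\begin{theorem}\label{t:realization}
Let $K$ be a divisible dynamical simplex on a Cantor space $X$. Then $K=K_\varphi$
for some $\varphi\in\Homeo(X)$ conjugate to a Toeplitz subshift of $\{0,1\}^\Z$.
\end{theorem}

Both this theorem and the main theorem come from the following objects.

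\begin{defn}
Let $(V_n)_{n\ge0}$ be finite totally ordered sets with $|V_0|=2$ and $|V_n|\ge2$.
A \emph{chain} is a sequence $P=(P_n)_{n\ge0}$, where $P_n$ is a stochastic
$V_{n+1}\times V_n$ matrix with strictly positive rational entries. Its
\emph{limit} is the compact convex set
\[
M(P)=\Big\{(m_n)\in\prod_{n\ge0}\Prob(V_n)\colon m_n=m_{n+1}P_n
\text{ for all } n\Big\}.
\]
The \emph{coordinates} on $M(P)$ are the functions $m\mapsto m_n(v)$, for $n\ge0$
and $v\in V_n$.
\end{defn}

\subsection{A coding lemma}

\begin{lemma}\label{l:coding}
To each chain $P$ one can associate a Toeplitz subshift $Y\subseteq\{0,1\}^\Z$ with
the following properties.
\begin{enumerate}
\item\label{c:limit} There is an affine homeomorphism $K_Y\to M(P)$ which
identifies $D(K_Y)$ with the $\Q$-span of the coordinates.
\item\label{c:div} $K_Y$ is divisible.
\item\label{c:cont} The set $\{y|_{[-n,n]}\colon y\in Y\}$ depends only on
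$P_0,\dots,P_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Words.} Identify $V_n$ with $\{0,\dots,k_n-1\}$. Let $q_n$ be the least
positive integer such that every entry of $q_nP_n$ is a multiple of $n+1$ and is at
least $k_{n+1}+4$. For $w\in V_{n+1}$, we form a word $\tau_n(w)$ of length $q_n$ in
which each letter $v\in V_n$ occurs $q_nP_n(w,v)$ times, as follows:
\[
\tau_n(w)=0\,1\,0\,1^{w+2}\,0\ (\text{the remaining letters, in increasing order}).
\]
At least two $1$'s are among the remaining letters. So the maximal runs of $1$'s in
$\tau_n(w)$ have lengths $1$, then $w+2$, then at least $2$. In a concatenation of
such words, $010$ therefore occurs exactly where the words begin, and the next run
of $1$'s reveals $w$. Note also that every $\tau_n(w)$ ends with $k_n-1$.

Define binary words $b_n(v)$, the \emph{$n$-blocks}, by $b_0(v)=v$ and
\[
b_{n+1}(w)=b_n(v_1)\cdots b_n(v_{q_n}),\qquad\text{where }
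\tau_n(w)=v_1\cdots v_{q_n}.
\]
The $n$-blocks have length $\ell_n=q_0\cdots q_{n-1}\ge2^n$. An \emph{$n$-parsing}
of $y\in\{0,1\}^\Z$ is a decomposition of $y$ into consecutive $n$-blocks, labelled
by elements of $V_n$. An $(n+1)$-parsing induces an $n$-parsing, and can be
recovered from it by the previous paragraph. By induction, no sequence has more
than one $n$-parsing. The sequences having an $n$-parsing form nonempty compact
invariant sets, which decrease with $n$. Let $Y$ be their intersection.

\emph{Columns.} Let $B_{n,v}$ be the compact set of those $y\in Y$ whose
$n$-parsing has a block labelled $v$ starting at position $0$. By uniqueness of
parsings, the sets
\[
S^jB_{n,v}\qquad(v\in V_n,\ 0\le j<\ell_n)
\]
partition $Y$, so they are clopen. We call them the \emph{$n$-levels}; those with a
given $v$ form the \emph{column} $v$. They have two properties.
\begin{enumerate}
\item[(a)] An $n$-level in column $v$ is a union of $(n+1)$-levels, exactly
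$q_nP_n(w,v)$ of which lie in column $w$.
\item[(b)] All points of an $(n+1)$-level agree on $[-\ell_n,\ell_n]$.
\end{enumerate}
Indeed, (a) counts the occurrences of $v$ in $\tau_n(w)$. For (b), the level
determines the $(n+1)$-block covering $0$ and its position, and this block is always
preceded by $b_n(k_n-1)$ and followed by $b_n(0)$.

By (a) and (b), any clopen subset of $Y$ is a union of $n$-levels for all large $n$.
Since $P_n>0$, every orbit meets every $n$-level. Hence $Y$ is minimal and infinite.
The central words in (b) are read from $n$-blocks and $(n+1)$-blocks, which gives
\eqref{c:cont}. The compact sets $B_n=\bigcup_vB_{n,v}$ decrease, so they share a
point $y$. The set $B_{n+1}$ is invariant under $S^{\ell_{n+1}}$, and each of its
points reads $b_n(k_n-1)\,b_n(0)$ on $[-\ell_n,\ell_n)$. Thus every coordinate of
$y$ repeats periodically, and $Y$ is a Toeplitz subshift.

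\emph{Measures.} For $\mu\in K_Y$, put $m_n(v)=\ell_n\,\mu(B_{n,v})$. Then
$(m_n)\in M(P)$ by (a). This defines a continuous affine map $K_Y\to M(P)$. It is
injective, because each $n$-level in column $v$ has measure $m_n(v)/\ell_n$ and
clopen sets are finite unions of levels. For the same reason, $D(K_Y)$ is spanned by
the coordinates.

Conversely, let $(m_n)\in M(P)$, and give mass $m_n(v)/\ell_n$ to each $n$-level in
column $v$. By (a) these assignments are consistent, so they define
$\mu\in\Prob(Y)$. If $U$ and $SU$ are both unions of $n$-levels, then in each column
their numbers of levels differ by at most one. Hence
$|\mu(U)-\mu(SU)|\le1/\ell_n$. Letting $n\to\infty$ shows that $\mu\in K_Y$, which
proves \eqref{c:limit}.

Finally, given a clopen set $U$ and $d\ge1$, choose $n$ such that $U$ is a union of
$n$-levels and $d$ divides $n+1$. By (a) and the choice of $q_n$, the number of
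$(n+1)$-levels of any column that lie in $U$ is a multiple of $d$. Keeping one in
$d$ of them in each column proves \eqref{c:div}.
\end{proof}

\subsection{A refinement lemma}\label{ss:refinement}
Fix a divisible dynamical simplex $K$. A \emph{partition of unity} is a finite row
vector $g=(g_v)_{v\in V}$ of strictly positive elements of $D(K)$ with sum $1$. A
partition of unity $g'$ \emph{refines $g$ through $P$} if $P$ is a rational
stochastic matrix and $g=g'P$.

\begin{lemma}\label{l:refinement}
Let $g=(g_v)_{v\in V}$ be a partition of unity, let $a\in\Q^V$ be a column vector
with $ga>0$, and let $f\in D(K)$. Then some $g'$ refines $g$ through a matrix $P$ in
such a way that:
\begin{enumerate}
\item\label{r:a} $Pa\ge0$;
\item\label{r:pos} $P>0$;
\item\label{r:f} $g'$ has at least two terms, and their $\Q$-span contains $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
We refine three times. Refining through $P$ and then through $P'$ amounts to
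refining through $P'P$. This preserves \eqref{r:a}. Also $P'P>0$ as soon as $P>0$ or
$P'>0$, since no column of $P$ is zero. So it suffices to achieve each condition by
itself, in the order listed.

\eqref{r:a} Rescale $a$ so that $|a_v|<1$ for all $v$. Let $V_+$ and $V_-$ be the
sets where $a$ is positive and negative, respectively. Then
$\sum_{u\in V_-}|a_u|g_u<\sum_{v\in V_+}a_vg_v<1$. Lemma~\ref{l:split} gives disjoint
clopen sets $A_v$ $(v\in V_+)$ with $\wh A_v=a_vg_v$. It then gives disjoint clopen
sets $B_u\subseteq\bigcup_vA_v$ $(u\in V_-)$ with $\wh B_u=|a_u|g_u$. Put
$C_v=A_v\setminus\bigcup_uB_u$, and let $(e_v)$ be the standard basis of row vectors.
Comparing coordinates, we find
\[
g=\sum_{v\in V_+,\,u\in V_-}\wh{A_v\cap B_u}\,
\Big(\frac{e_v}{a_v}+\frac{e_u}{|a_u|}\Big)
+\sum_{v\in V_+}\wh C_v\,\frac{e_v}{a_v}+\sum_{a_v=0}g_v\,e_v .
\]
Discard the terms that come from empty sets. By full support, each remaining term is
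a strictly positive element of $D(K)$ times a nonzero rational row $p\ge0$, and
$pa\ge0$. Move a rational factor within each term so that $p$ has sum $1$. The rows
now form a stochastic matrix $P$ with $Pa\ge0$, and the functions form a vector $g'$
with $g=g'P$. Summing coordinates shows that $g'$ has sum $1$.

\eqref{r:pos} By compactness of $K$ there is a rational $\varepsilon>0$ with
$\varepsilon<g_v$ for all $v$. Take $g'_v=(g_v-\varepsilon)/(1-\varepsilon|V|)$ and
$P=(1-\varepsilon|V|)I+\varepsilon J$, where all entries of $J$ equal $1$.

\eqref{r:f} Replace one term $g_v$ by the two terms $g_v/2\pm\delta f$, for a small
rational $\delta>0$.
\end{proof}

\subsection{Proof of Theorem \ref{t:realization}}\label{ss:proof}
Enumerate $D(K)$ as $(f_n)_{n\ge0}$ and start from $g_0=(\frac12,\frac12)$. Using
Lemma~\ref{l:refinement}, we build partitions of unity $g_n$, indexed by sets $V_n$,
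and a chain $(P_n)$ such that $g_n=g_{n+1}P_n$, the span of $g_{n+1}$ contains $f_n$,
and
\begin{equation}\label{eq:task}
\text{if $a\in\Q^{V_k}$ and $g_ka>0$, then $P_n\cdots P_ka\ge0$ for some $n\ge k$.}
\end{equation}
Indeed, each stage creates countably many pairs $(k,a)$, so we can arrange to treat
every pair at some stage $n\ge k$. We do so by applying the lemma to $g_n$, $f_n$ and
$a'=P_{n-1}\cdots P_ka$. This is allowed because $g_na'=g_ka>0$.

Consider the map $K\to M(P)$ given by $\mu\mapsto(g_n(\mu))_n$. It pulls the
coordinates back to a spanning set of $D(K)$, so in particular it is injective. To
see that it is onto, let $m\in M(P)$, and suppose that $m_k$ lies outside the compact
convex set $g_k(K)$ for some $k$. All these vectors have sum $1$, so we may separate
them by a vector $a$ with $g_ka>0>m_ka$. By compactness we may take $a$ rational.
But then \eqref{eq:task} gives $m_ka=m_{n+1}P_n\cdots P_ka\ge0$, a contradiction. The
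compact sets $\{\mu\in K\colon g_k(\mu)=m_k\}$ are thus nonempty. They decrease with
$k$, and a point of their intersection is mapped to $m$.

Let $Y$ be the Toeplitz subshift associated to $P$ by Lemma~\ref{l:coding}. Then $K_Y$
is divisible, and we have a bijection $\theta\colon K\to K_Y$ with
$D(K_Y)\circ\theta=D(K)$. By Lemma~\ref{l:iso}, $h_*K=K_Y$ for some homeomorphism
$h\colon X\to Y$. Take $\varphi=h^{-1}Sh$. \qed

\section{Borel sets and maps related to orbit equivalence}\label{s:borel}

From now on $X=2^\N$. We let $\mcF(Z)$ be the space of closed subsets of a compact
metrizable space $Z$, with the Vietoris topology. The group $\Homeo(X)$ acts by
permutations on the countable set of clopen subsets of $X$, and this identifies it
with a closed subgroup of $S_\infty$. The facts in this section are standard; compare
\cite[Section 4]{Mel18}.

\begin{lemma}\label{l:borel}
The set $\Min(X)$ of minimal homeomorphisms is Borel in $\Homeo(X)$, and the map
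$\varphi\mapsto K_\varphi$ is Borel. The dynamical simplices, and the divisible ones,
form Borel subsets of $\mcF(\Prob(X))$.
\end{lemma}

\begin{proof}
Minimality says that for each nonempty clopen $U$ there is $N$ with
$\bigcup_{n=0}^N\varphi^nU=X$, which is a $G_\delta$ condition. The set
$\{(\varphi,\mu)\colon\varphi_*\mu=\mu\}$ is closed and $\Prob(X)$ is compact. So
$\{\varphi\colon K_\varphi\cap C\ne\emptyset\}$ is closed for every closed $C$, and
$\varphi\mapsto K_\varphi$ is Borel.

Convexity of $K$ is a closed condition. By compactness, the measures of $K$ are all
atomless if and only if for each $k\ge1$ there is a clopen partition whose pieces
satisfy $\wh U<1/k$. Thus atomlessness, full support, \eqref{eq:GW} and divisibility
are all expressed by countable quantification over strict inequalities and equalities
between rational combinations of the functions $1$ and $\wh U$. These are open and
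closed conditions on $K$, respectively.
\end{proof}

Fix a finite alphabet $A\supseteq\{0,1\}$. We view Toeplitz subshifts as points of
$\mcF(A^\Z)$, where they form a Borel set (see \cite{Kay17}). The next lemma lets us
also view them as elements of $\Min(X)$.

\begin{lemma}\label{l:transfer}
There is a continuous map $Y\mapsto\varphi_Y$, from Toeplitz subshifts to $\Min(X)$,
such that $\varphi_Y$ is conjugate to $S|_Y$.
\end{lemma}

\begin{proof}
Identify $A^\Z$ with $X$ by a fixed homeomorphism. As $Y$ is perfect, the branching
nodes of its tree of initial segments form a copy of the full binary tree. This gives
a canonical homeomorphism $e_Y\colon X\to Y$, and we put $\varphi_Y=e_Y^{-1}Se_Y$.
Each branching node is determined by a finite part of the tree. So for clopen $U$ we
have $e_Y(U)=Y\cap U^Y$, where the clopen set $U^Y$ is a locally constant function of
$Y$. Now $\varphi_Y(U)=W$ holds if and only if $Y$ misses $S(U^Y)\mathbin\triangle W^Y$,
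and this is a clopen condition on $Y$.
\end{proof}

\section{Reducing homeomorphism of closed sets to orbit equivalence of Toeplitz
subshifts}\label{s:reduction}

Adding an isolated point neither creates nor destroys a homeomorphism between two
spaces, since any two isolated points of a space are exchanged by a homeomorphism. So
the continuous map $F\mapsto\{00x\colon x\in F\}\cup\{01^\infty,1^\infty\}$ reduces
homeomorphism on $\mcF(X)$ to homeomorphism on the set $\mcF^*$ of closed sets
containing both a sequence that begins with $0$ and a sequence that begins with $1$.

Let $F\in\mcF^*$. Let $V_n$ be the set of initial segments of length $n+1$ of elements
of $F$, ordered lexicographically. For $t\in V_{n+1}$ and $s\in V_n$, put
$R_n(t,s)=1$ if $t$ extends $s$, and $R_n(t,s)=0$ otherwise. By recording the masses of
cylinders, we identify a measure $\nu\in\Prob(F)$ with a sequence of probability
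vectors $\nu_n\in\Prob(V_n)$ such that $\nu_n=\nu_{n+1}R_n$.

Let $\lambda\in\Prob(F)$ be the measure which shares the mass of each node of the tree
of $F$ equally among its one or two successors. Then $\lambda_n$ is strictly positive,
rational, and determined by $V_n$. With $c_n=\frac{n+1}{n+2}$, the formula
\begin{equation}\label{eq:matrix}
P_n(t,s)=\frac{c_n}{c_{n+1}}\,R_n(t,s)+\Big(1-\frac{c_n}{c_{n+1}}\Big)\lambda_n(s)
\end{equation}
defines a chain $P$.

\begin{defn}
We denote by $Y_F$ the Toeplitz subshift associated to the chain \eqref{eq:matrix} by
Lemma~\ref{l:coding}.
\end{defn}

\begin{prop}\label{p:reduction}
The following hold for $F,F'\in\mcF^*$.
\begin{enumerate}
\item\label{p:cont} The map $F\mapsto Y_F$ is continuous, and $K_{Y_F}$ is divisible.
\item\label{p:simplex} There is an affine homeomorphism
$\theta_F\colon\Prob(F)\to K_{Y_F}$ such that
$D(K_{Y_F})\circ\theta_F=D(\Prob(F))$.
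\item\label{p:red} $K_{Y_F}$ and $K_{Y_{F'}}$ are isomorphic if and only if $F$ and
$F'$ are homeomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{p:cont} The matrices $P_0,\dots,P_n$ depend only on $V_{n+1}$, which is a
locally constant function of $F$. Apply Lemma~\ref{l:coding}.

\eqref{p:simplex} On sequences of real vectors of sum $1$, make the invertible change
of variables
\begin{equation}\label{eq:change}
m_n=\lambda_n+c_n(\nu_n-\lambda_n).
\end{equation}
Since $\lambda_{n+1}R_n=\lambda_n$, formula \eqref{eq:matrix} gives
\[
m_{n+1}P_n=\lambda_n+\frac{c_n}{c_{n+1}}(m_{n+1}-\lambda_{n+1})R_n
=\lambda_n+c_n(\nu_{n+1}R_n-\lambda_n).
\]
So $m_n=m_{n+1}P_n$ if and only if $\nu_n=\nu_{n+1}R_n$. Assume that these equations
hold for all $n$. If every $\nu_n$ is nonnegative, then so is every $m_n$. Conversely,
$m_k\ge0$ means that $\nu_k\ge-\lambda_k/(k+1)$. Multiplying by $R_{k-1}\cdots R_n$
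gives $\nu_n\ge-\lambda_n/(k+1)$ for $k>n$. Hence, if every $m_k$ is nonnegative, so is
every $\nu_n$.

Thus \eqref{eq:change} is an affine homeomorphism from $\Prob(F)$ onto $M(P)$. The
functions $m_n(s)$ and the functions $\nu_n(s)$ have the same $\Q$-span, because both
spans contain $1$ and the coefficients in \eqref{eq:change} are rational. The second
span is $D(\Prob(F))$, so we conclude by Lemma~\ref{l:coding}.

\eqref{p:red} A homeomorphism $F\to F'$ induces a bijection $\Prob(F)\to\Prob(F')$ which
pulls $D(\Prob(F'))$ back to $D(\Prob(F))$. By \eqref{p:simplex} and Lemma~\ref{l:iso},
$K_{Y_F}$ and $K_{Y_{F'}}$ are then isomorphic. Conversely, isomorphic dynamical
simplices have homeomorphic sets of extreme points. By \eqref{p:simplex}, the extreme
points of $K_{Y_F}$ form a copy of $F$.
\end{proof}

The main theorem follows.

\begin{theorem}
Each of the following relations is Borel bireducible with $E_{S_\infty}$.
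\begin{enumerate}
\item\label{OE} Orbit equivalence on $\Min(X)$.
\item\label{OET} Orbit equivalence of Toeplitz subshifts, over any fixed alphabet with
at least two letters.
\item\label{Iso} Isomorphism of dynamical simplices on $X$.
\item\label{IsoD} Isomorphism of divisible dynamical simplices on $X$.
\item\label{Hom} Homeomorphism of closed subsets of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may restrict \eqref{Hom} to $\mcF^*$. By Proposition~\ref{p:reduction} and
Section~\ref{s:borel}, the map $F\mapsto K_{\varphi_{Y_F}}$ shows that
$\eqref{Hom}\preceq\eqref{IsoD}$. By the same proposition and the
Giordano--Putnam--Skau theorem, $F\mapsto Y_F$ shows that
$\eqref{Hom}\preceq\eqref{OET}$.

Lemma~\ref{l:transfer} gives $\eqref{OET}\preceq\eqref{OE}$. The map
$\varphi\mapsto K_\varphi$ gives $\eqref{OE}\preceq\eqref{Iso}$, again by
Giordano--Putnam--Skau, and inclusion gives $\eqref{IsoD}\preceq\eqref{Iso}$. Relation
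\eqref{Iso} is induced by a Borel action of $\Homeo(X)$, so it reduces to
$E_{S_\infty}$. Together with the theorem of Camerlo and Gao, this gives
\[
E_{S_\infty}\preceq\eqref{Hom}\preceq\eqref{OET}\preceq\eqref{OE}\preceq\eqref{Iso}
\preceq E_{S_\infty}
\qquad\text{and}\qquad
\eqref{Hom}\preceq\eqref{IsoD}\preceq\eqref{Iso}.\qedhere
\]
\end{proof}

\begin{remark*}
The map $F\mapsto Y_F$ also reduces homeomorphism to strong orbit equivalence. Let
$f\colon Y_F\to\Z$ be continuous, with integral $0$ for every invariant measure. For
large $n$ it is constant on each $n$-level. By \eqref{eq:change} the coordinates
$m_n(s)$, $s\in V_n$, are linearly independent, so the values of $f$ along each column
add up to $0$. Taking partial sums along columns writes $f=u\circ S-u$ with
$u\colon Y_F\to\Z$ continuous. The dimension group of $Y_F$ therefore has no nonzero
infinitesimals. For such systems, orbit equivalence and strong orbit equivalence
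coincide by \cite[Theorems 2.1 and 2.2]{GPS95}.
\end{remark*}

\end{document}
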